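\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\begin{center}
{\large\bf Gap series of rectangular graph lattices\\ with a general vertex coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small We ask when a rectangular graph lattice of side ratio $\theta$ has finitely many spectral gaps, admitting at the junctions any of the sixteen--parameter family of self--adjoint couplings. Apart from explicitly listed borderline couplings, none of which has the mirror symmetries of the lattice, there are two possibilities. Either the gaps are infinite in number for every irrational $\theta$, or the coupling determines an explicit bounded window, and gap series correspond to the limit points of $m(m\theta-n)$ lying in it. The quantization of critical coupling constants, known for the golden--mean $\delta$ lattice, follows for all couplings of the second kind and all quadratic irrationals. We find couplings which give a finite nonzero number of gaps for every ratio $\theta$. For others the number is finite for all rational ratios and infinite for almost all irrational ones, and gap series close again as the coupling grows.}
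\end{quote}

\section{Introduction}

The bands of a quantum system periodic in two or more directions tend to overlap at high energies. For Schr\"odinger operators with smooth potentials only finitely many gaps survive, as Bethe and Sommerfeld expected.$^1$ Networks of thin wires behave differently: the outcome may depend on arithmetic properties of the wire lengths.

The standard example is the rectangular lattice with $\delta$ coupling introduced by Exner.$^2$ It has infinitely many gaps for each nonzero coupling constant unless the side ratio $\theta$ is badly approximable. Exner and Gawlista$^3$ found that for the golden mean the gaps open in series, at quantized values of the coupling, and traced the quantization to a binary quadratic form. Exner and Turek$^4$ expressed the first critical value for any $\theta$ through one--sided Markov constants. They also showed that the number of gaps can be finite and nonzero, which they called the {\em Bethe--Sommerfeld property}. Their analysis was extended to cuboidal lattices$^5$ and its arithmetic side was refined.$^6$ In the planar lattice these results concern the $\delta$ coupling, and finiteness occurs only for a set of ratios of measure zero.

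A junction of four wires admits, however, sixteen real parameters. The generic high--energy regimes in this family were described in Ref.~7 for the square lattice, where no arithmetic enters. For arbitrary lengths it is known that there are infinitely many gaps whenever the scale--invariant part of the coupling produces one.$^4$

Here we let both the coupling and the ratio vary. The main result, claims (a1) and (a2) of Section~3, says which couplings allow a finite number of gaps and for which ratios they do so. It is proved in Sections~3--6. Section~7 derives the general quantization rule, and Section~8 shows that the Bethe--Sommerfeld property need not depend on arithmetic at all.

\section{Description of the model}

The lattice has sides $\ell_1,\ell_2$, and $\theta:=\ell_2/\ell_1$. The Hamiltonian acts as $-d^2/dx^2$ on the links. At a vertex, let $\psi_j^\pm$ be the boundary values on the two links parallel to the $j$--th axis. We write
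$$
\psi_j^\pm=\frac{u_j\pm iv_j}{\sqrt2}\,,\qquad \Psi_j=(u_j,v_j)\,,\qquad \Psi=(\Psi_1,\Psi_2)\in\C^2\oplus\C^2,
$$
and form $\Psi'$ from the outward derivatives in the same way. Every self--adjoint coupling has the form$^8$
\begin{equation}\label{bc}
\Psi\in W\,,\qquad P_W\Psi'=A\Psi\,,
\end{equation}
where $W\subset\C^4$ is a subspace, $P_W$ is the orthogonal projection onto it, and $A$ is a Hermitian operator on $W$. The coupling is the same at all vertices. We call $r:=\dim W$ its {\em rank} and write $A[\Psi]:=\langle\Psi,A\Psi\rangle$. The $\delta$ coupling has rank one, and the $\delta'_s$ coupling with a nonzero parameter has rank four.

Changing the phases of the $\psi_j^\pm$ multiplies each $\Psi_j$ by a phase factor and a real rotation. Couplings related in this way have the same spectrum, and we identify them.

A vector is {\em balanced} if $|\psi_j^+|=|\psi_j^-|$ for $j=1,2$. Equivalently, each $\Psi_j$ is a complex multiple of a real vector. Three classes of couplings will be important.

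\begin{description}
\item{$\mathcal M$:} Couplings invariant under both mirror reflections $v_j\to-v_j$.

\item{$\mathcal C_2$:} Let $r=2$. Denote by $d_j$ the modulus of the determinant of the map $\Psi\mapsto\Psi_j$ in a basis of $W$. If $d_1d_2\ne0$, the number $\chi:=d_2^2/d_1^2$ does not depend on the basis. Let $\rho$ and $\tilde\rho$ be the maximum and minimum of $\|\Psi_1\|^2/\|\Psi_2\|^2$ over the nonzero balanced vectors of $W$, if there are any. The class consists of the couplings with $d_1d_2\neq0$, exactly two balanced complex directions, and
\begin{equation}\label{C2}
\rho/\tilde\rho>\max(\chi,\chi^{-1})\,.
\end{equation}

\item{$\mathcal C_3$:} Let $r=3$ and let $W^\perp$ be spanned by a balanced vector. After a change of phases $W$ is given by $v_j=b_jv$, where $b_j\ge0$ and $b_1^2+b_2^2=1$. In the coordinates $(u_1,u_2,v)$ put $A_{12}=\lambda+i\mu$ and $\nu_j=\re A_{j3}$. The class consists of the couplings with $b_1b_2\ne0$ and
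\begin{equation}\label{C3}
\min\left(|\nu_1|/b_2\,,\ |\nu_2|/b_1\right)>|\mu|\,.
\end{equation}
\end{description}

The class $\mathcal C_2$ is open in the twelve--parameter family of rank--two couplings, and $\mathcal C_3$ has thirteen parameters. A coupling outside $\mathcal M$ is called {\em borderline} in the following cases, each of which imposes at least one further equation:
\begin{description}
\item{(i)} $r=2$ and $d_1d_2=0$; or $r=2$ and there are infinitely many balanced directions; or equality holds in (\ref{C2});
\item{(ii)} the coupling is in $\mathcal C_2$, $\chi=1$, and $A[\,\cdot\,]$ vanishes on exactly one of the two balanced directions;
\item{(iii)} $r=3$, $W^\perp$ is balanced, and either $b_1b_2=0$ or equality holds in (\ref{C3}).
\end{description}

\section{General properties of the spectra}

\subsection{The main result}

Let $\Lambda(\theta)$ be the set of finite limits of $m(m\theta-n)$ along sequences of integer pairs with $m\to+\infty$. We are going to prove the following claims for every coupling which is not borderline.

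\begin{description}
\item{(a1)} If the coupling lies outside $\mathcal M\cup\mathcal C_2\cup\mathcal C_3$, or is one of the members of $\mathcal M$ listed in (b1) below, there are infinitely many gaps for every irrational $\theta$.
\item{(a2)} For each of the remaining couplings and any $\ell_1,\ell_2$ there are an open set $J\subset\R$ and a compact set $J^*\supset J$, with $J^*\setminus J$ finite, such that the number of gaps is infinite if $\Lambda(\theta)$ meets $J$, and finite if $\Lambda(\theta)$ misses $J^*$. These sets are given explicitly in (b2), (c1) and (d1).
\end{description}

We call $J$ the {\em window}. Three elementary and known facts$^9$ about $\Lambda(\theta)$ will be used. For rational $\theta$ it equals $\{0\}$. For irrational $\theta$ it is unbounded in both directions. Indeed, the convergents give infinitely many values of $m(m\theta-n)$ in $(0,1)$, and infinitely many in $(-1,0)$. Replacing $(m,n)$ by $(Mm,Mn)$ multiplies a value by $M^2$, so $\Lambda(\theta)$ meets $\pm[C,4C]$ for each $C\ge1$. Finally, for almost all $\theta$ both the even and the odd partial quotients are unbounded. The values then approach zero from both sides, and the same multiplication gives $\Lambda(\theta)=\R$.

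\subsection{The gap condition}

By Bloch analysis$^8$ the spectrum is a locally finite union of compact bands. The number of gaps is thus finite if and only if the spectrum contains a halfline. Since gaps are open, we may disregard any discrete set of energies $k^2$.

Write $k\ell_1=\pi m+x_1$ and $k\ell_2=\pi n+x_2$ with $0<|x_j|\le\pi/2$, and put
$$
\tau_j:=k\tan\frac{x_j}2\,,\qquad \epsilon_j:=\frac{\tau_j}{k^2+\tau_j^2}\,,\qquad 0<|\tau_j|\le k\,.
$$
A solution on a link of length $\ell$ obeys $f'(0)=k\,(f(\ell)-f(0)\cos k\ell)/\sin k\ell$. For a Bloch solution this gives $\Psi_j'=-N_j\Psi_j$, where
$$
N_j[\Psi_j]=-\tau_j\|\Psi_j\|^2+\epsilon_j^{-1}|L_j\Psi|^2,\qquad L_j\Psi:=s_ju_j-c_jv_j\,.
$$
Here $s_j=\sin\varphi_j$, $c_j=\cos\varphi_j$, and $e^{2i\varphi_j}$ is the Bloch factor multiplied by $(-1)^m$ or $(-1)^n$, respectively. As the quasimomentum varies, $N_j$ runs through {\em all real symmetric matrices with the eigenvalues $-\tau_j$ and $k^2/\tau_j$.} By (\ref{bc}), $k^2$ belongs to a gap if and only if the form
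\begin{equation}\label{Q}
Q[\Psi]:=G[\Psi]+\sum_j\epsilon_j^{-1}|L_j\Psi|^2,\qquad G[\Psi]:=A[\Psi]-\sum_j\tau_j\|\Psi_j\|^2,
\end{equation}
is nondegenerate on $W$ for all $\varphi=(\varphi_1,\varphi_2)$.

From now on we treat $k$ and $\tau=(\tau_1,\tau_2)$ as independent variables, and call the pair $(k,\tau)$ {\em forbidden} if this condition holds. For a forbidden pair the signature of $Q$ does not depend on $\varphi$.

Call $W$ {\em opaque} if some pair is forbidden for $A=0$. By homogeneity and compactness, for any $A$ all pairs with $k$ large and $(x_1,x_2)$ in a certain open set are then forbidden. If $\theta$ is irrational, this set is visited at arbitrarily large $k$, so there are infinitely many gaps. This is the argument of Refs.~4 and 10.

Rank zero is trivially opaque. So is rank four, where $\det Q=k^4$ for $A=0$. If $W=\C w$ and $w$ is not balanced, then $|L_jw|$ is bounded away from zero for some $j$. Letting $\tau_j\to0+$ we see that $W$ is opaque. If $w$ is balanced, a change of phases makes $v_1=v_2=0$, and the coupling is in $\mathcal M$.

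For $W=w^\perp$ and $A=0$, the form is degenerate exactly when $\sum_jN_j^{-1}[w_j]=0$. The matrices $-k^2N_j^{-1}$ run through the same family as $N_j$, so $W$ is again opaque unless $w$ is balanced.

\subsection{Passage to the arithmetic}

For the remaining couplings we look for sets $\Omega,\Omega^*\subset\R^2$ with the following properties.
\begin{description}
\item{(I)} Each $\tau^0\in\Omega$ has a neighborhood such that $(k,\tau)$ is forbidden for all $\tau$ in it, once $k$ is large enough.
\item{(II)} Along any sequence of forbidden pairs with $k\to\infty$, the vector $\tau$ is bounded and its limit points lie in $\Omega^*$.
\end{description}
Put
\begin{equation}\label{T}
T(\tau):=\frac2{\pi^2}\,(\ell_1\tau_2-\ell_2\tau_1)\,,\qquad J:=T(\Omega)\,,\qquad J^*:=T(\Omega^*)\,.
\end{equation}
If $\tau=\tau(k)$ is bounded, then $x_j=2\tau_j/k+O(k^{-3})$ and $m=k\ell_1/\pi+O(1)$. The identity $\pi(m\theta-n)=x_2-\theta x_1$ therefore yields
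\begin{equation}\label{arith}
m(m\theta-n)=T(\tau)+O(k^{-1})\,.
\end{equation}
Hence (II) implies that there are finitely many gaps if $\Lambda(\theta)$ misses $J^*$.

Conversely, let $m(m\theta-n)\to T(\tau^0)$ with $\tau^0\in\Omega$. Take
\begin{equation}\label{k}
k=\frac{\pi n}{\ell_2}+\frac{2\tau_2^0}{\pi n}\,,
\end{equation}
shifted by an arbitrarily small amount if it belongs to the disregarded set. Then $x_j=O(k^{-1})$ and $\tau_2\to\tau_2^0$, so $\tau\to\tau^0$ by (\ref{arith}). Hence (I) implies that there are infinitely many gaps if $\Lambda(\theta)$ meets $J$.

In particular, suppose that a set with property (I) contains a continuous curve on which $T$ is unbounded; we call it an {\em escaping curve}. Then $J$ contains a halfline, and there are infinitely many gaps for every irrational $\theta$.

For $r=2,3$ we shall find the two sets from the determinant. In a basis of $W$ the $L_j$ are rows, and (\ref{Q}) is a rank--two perturbation of $G$. Thus
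\begin{equation}\label{det}
\Delta:=\epsilon_1\epsilon_2\det Q=\Delta_0+\epsilon_2L_1(\adj G)L_1^*+\epsilon_1L_2(\adj G)L_2^*+\epsilon_1\epsilon_2\det G\,,
\end{equation}
where $\adj$ denotes the adjugate matrix, $\Delta_0=|\det(L_1,L_2)|^2$ for $r=2$, and $\Delta_0=G[L_1\times L_2]$ for $r=3$. For bounded $\tau$ we have
$$
\Delta=\Delta_0+k^{-2}\Delta_1+O(k^{-4})\,,\qquad \Delta_1:=\tau_2L_1(\adj G)L_1^*+\tau_1L_2(\adj G)L_2^*\,.
$$
As the $\varphi$--torus is compact and connected, two tests follow.
\begin{description}
\item{(t1)} Suppose that, for one of the signs, $\pm\Delta_0\ge0$ for all $\varphi$ and all $\tau$ near $\tau^0$, and $\pm\Delta_1(\tau^0,\varphi)>0$ at the zeros of $\Delta_0(\tau^0,\cdot)$. Then (I) holds at $\tau^0$.
\item{(t2)} At a finite limit point of $\tau$ along forbidden pairs with $k\to\infty$, one of the signs gives $\pm\Delta_0\ge0$ for all $\varphi$, and $\pm\Delta_1\ge0$ for those $\varphi$ at which $\Delta_0$ vanishes identically in $\tau$.
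\end{description}

\section{Mirror--symmetric lattice spectra}

A coupling in $\mathcal M$ splits into a condition on the even parts $u_1,u_2$ and two conditions $v_j'=\gamma_jv_j$. Here $\gamma_j\in\R\cup\{\infty\}$, and $\gamma_j=\infty$ means $v_j=0$. We take $k$ large and disregard the values $\tau_j=\gamma_j$. The symbol $(0;\gamma)$ denotes the open interval between $0$ and $\gamma$, whatever the sign of $\gamma$.

The odd condition fixes $\Psi_j$ up to a factor. If $p,q$ are the diagonal entries of $N_j$, it gives
$$
F_j:=\frac{u_j'}{u_j}=\frac{k^2-\gamma_jp}{q+\gamma_j}\,,\qquad p+q=\frac{k^2}{\tau_j}-\tau_j\,,
$$
with $F_j=-p$ for $\gamma_j=\infty$. This is a nonconstant M\"obius function of $p$, sending $-\tau_j,\ k^2/\tau_j,\ \infty$ to $\tau_j,\ -k^2/\tau_j,\ \gamma_j$. Consequently $F_j$ sweeps the closed arc $I_j\subset\R\cup\{\infty\}$ which has the endpoints $\tau_j$ and $-k^2/\tau_j$ and avoids $\gamma_j$.

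Let $K_j$ be the closed real interval with these endpoints. Put $S_j=\R$ if $\gamma_j=\infty$, and $S_j=(0;\gamma_j)$ otherwise. If $\tau_j\in S_j$, then $I_j=K_j$. If not, $I_j$ is the complementary arc, which contains $\infty$. A pair is forbidden if and only if the even condition has no solution with $F_j\in I_j$. That condition is of one of three types.

\medskip
{\em Type D: the two directions are decoupled,} $u_j'=\beta_ju_j$ with $\beta_j\in\R\cup\{\infty\}$. We need $\beta_j\notin I_j$ for both $j$. If exactly one of $\beta_j,\gamma_j$ is finite, this says that $\tau_j$ lies in the open interval $O_j$ between zero and that number. Otherwise it holds on a set $O_j=\{|\tau_j|>C\}$. Thus $\Omega=O_1\times O_2$ has property (I). If it is unbounded, it contains an escaping curve. If it is bounded or empty, (II) holds with $\Omega^*=\overline\Omega$.

\medskip
{\em Type L:} $u_j=\sqrt{a_j}\,\psi$ and $\sum_j\sqrt{a_j}\,u_j'=\alpha\psi$, with $a_j>0$. The condition is $a_1F_1+a_2F_2=\alpha$, and $F_1=F_2=\infty$ also counts as a solution. In a forbidden pair at least one arc is therefore $K_j$.

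If both are, we need $\alpha\notin a_1K_1+a_2K_2$. For large $k$ this means $\tau_1\tau_2>0$ and $a_1\tau_1+a_2\tau_2\in(0;\alpha)$. If only one is, say $I_2$, then $\gamma_1$ is finite and we need
\begin{equation}\label{incl}
\alpha-a_2K_2\subset\operatorname{int}(a_1K_1)\,.
\end{equation}
Suppose $|\tau_2|\to\infty$, which requires $\gamma_2=\infty$. The product of the endpoints is $-a_1^2k^2$ on the right of (\ref{incl}), and $-a_2^2k^2(1+o(1))$ on the left, with no error term if $\alpha=0$. The inclusion is thus possible only if
\begin{equation}\label{bad}
\gamma_1\ne\infty=\gamma_2\,,\quad\text{and}\quad a_1>a_2\ \ \text{or}\ \ (a_1=a_2,\ \alpha\ne0)\,.
\end{equation}
If $\tau_2$ is bounded, comparison of the lengths in (\ref{incl}) shows that $\tau_1$ is bounded too, and the inclusion forces $\tau_1\tau_2<0$.

Put $e_j=\gamma_j-\tau_j$ for finite $\gamma_j$, and $e_j=\tau_j$ for $\gamma_j=\infty$. Comparing the endpoints in all the above cases, we find that for bounded $\tau$ and large $k$ a pair is forbidden if and only if, for one of the signs,
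\begin{equation}\label{L}
\begin{gathered}
\pm(\alpha-a_1\tau_1-a_2\tau_2)>0\,,\qquad \pm\left(a_2\tau_1+a_1\tau_2+\alpha\tau_1\tau_2k^{-2}\right)>0\,,\\
\pm e_1>0\,,\qquad \pm e_2>0\,.
\end{gathered}
\end{equation}
Let $\Omega$ be the union of the two open polygons obtained by dropping the term with $k^{-2}$. It has property (I). In the case (\ref{bad}) it contains an escaping curve, namely a ray of the line $\tau_1+\tau_2=0$ if $a_1>a_2$, or of $\tau_1+\tau_2=\alpha/2a_1$ if $a_1=a_2$.

If (\ref{bad}) fails for both orderings of the axes, (II) holds with $\Omega^*$ given by the corresponding nonstrict inequalities. We make one exception: for $a_1=a_2$ and $\alpha=0$ the conditions (\ref{L}) are contradictory, and we take $\Omega^*=\emptyset$. This is the only case in which two of the bounding lines coincide. In the others, each closed polygon is either the closure of the open one or a single point.

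\medskip
{\em Type H:} $u_1'=\beta_1u_1+\omega u_2$ and $u_2'=\omega u_1+\beta_2u_2$, with $\omega>0$. The condition is
$$
(F_1-\beta_1)(F_2-\beta_2)=\omega^2,
$$
including the points $(\infty,\beta_2)$ and $(\beta_1,\infty)$. If both $\gamma_j$ are finite, the rank is four. We may thus assume $\gamma_2=\infty$.

Let $\gamma_1$ be finite and $\beta_2\ne0$. For large $|\tau_1|$, each $F_1\in I_1$ obeys $|F_1|\ge|\tau_1|$, so the corresponding $F_2$ is close to $\beta_2$. It lies outside $K_2$ when $\tau_2$ is near $\beta_2/2$, and we have an escaping curve. If $\gamma_1$ is finite and $\beta_2=0$, the solution $(\infty,0)$ forces $I_1=K_1$.

In all the cases left, a pair is therefore forbidden if and only if $\tau_1\in S_1$ and the rectangle $K_1\times K_2$ misses the hyperbola. If $\tau_1\tau_2>0$, the corner $(-k^2/\tau_1,-k^2/\tau_2)$ lies beyond one branch, and the opposite corner must do the same. This means
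\begin{equation}\label{H1}
\tau_1\in(0;\beta_1)\,,\quad\tau_2\in(0;\beta_2)\,,\qquad(\beta_1-\tau_1)(\beta_2-\tau_2)>\omega^2.
\end{equation}
If $\tau_1>0>\tau_2$, that corner lies between the branches. The whole rectangle does so exactly when its two adjacent corners do, that is, when
\begin{equation}\label{H2}
\tau_1-\beta_1<\frac{\omega^2}{k^2/|\tau_2|-\beta_2}\,,\qquad |\tau_2|+\beta_2<\frac{\omega^2}{k^2/\tau_1+\beta_1}\,.
\end{equation}
The case $\tau_2>0>\tau_1$ is symmetric. The right sides of (\ref{H2}) are positive and at most $2\omega^2k^{-2}\max|\tau_j|\le2\omega^2/k$. Hence (II) holds with $\Omega^*=\overline\Omega$, where $\Omega$ is as follows.
\begin{itemize}
\item For $\beta_1\beta_2>0$ it is the set (\ref{H1}).
\item For $\beta_1\beta_2<0$ it is $(0;\beta_1)\times(0;\beta_2)$.
\item For $\beta_1=\beta_2=0$ it is empty, as one sees by adding the inequalities (\ref{H2}).
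\item If just one $\beta_j$ vanishes, we may assume it is $\beta_2$, and $\Omega=((0;\beta_1)\cap S_1)\times\{0\}$.
\end{itemize}
Property (I) is clear in the first three cases. In the last one a weaker version holds: for $\tau_1$ near $\tau_1^0$ and a fixed large $k$, the pair is forbidden for all sufficiently small $\tau_2$ of the opposite sign. This suffices for Section~3.3, since we may choose the direction of the shift in (\ref{k}).

We have shown the following, up to an exchange of the axes.
\begin{description}
\item{(b1)} There are infinitely many gaps for every irrational $\theta$ in these cases: type D with $\Omega$ unbounded; type L with (\ref{bad}); type H with $\gamma_1$ finite and either $\gamma_2$ finite or $\beta_2\ne0$.
\item{(b2)} All other couplings in $\mathcal M$ satisfy (a2), with $J$ and $J^*$ obtained from the above sets by (\ref{T}).
\end{description}

\section{Rank--two lattice spectra}

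Let $r=2$ and $d_1d_2\ne0$. The function $\Delta_0\ge0$ does not depend on $\tau$. It vanishes when $L_1$ and $L_2$ have a common null vector $\xi\in W$. Such a vector is balanced, and every balanced vector arises in this way.

Normalize $\|\xi_2\|=1$ and put $\varrho=\|\xi_1\|^2$. In a basis starting with $\xi$, the first entry of $L_j$ is zero and the second has modulus $d_j/\|\xi_j\|$. Hence $\Delta_1$ is a positive multiple of
\begin{equation}\label{valley}
(A[\xi]-\varrho\tau_1-\tau_2)(\chi\varrho\tau_1+\tau_2)\,.
\end{equation}
If there is no balanced direction, $W$ is opaque by (t1). If (\ref{C2}) is strictly reversed, one number $s$ lies strictly between $\varrho$ and $\chi\varrho$ for all balanced $\xi$. For $A=0$ and $\tau=(1,-s)$ the expression (\ref{valley}) is then positive, and $W$ is opaque again.

Borderline cases aside, there remains the class $\mathcal C_2$. Let $\xi,\tilde\xi$ be the normalized balanced vectors belonging to $\rho,\tilde\rho$. We use them as a basis and put $\alpha=A[\xi]$, $\tilde\alpha=A[\tilde\xi]$. The main step is to bound $\tau$, and for this we choose quasimomenta which make $Q$ diagonal.

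Up to phase factors, $\xi_j$ and $\tilde\xi_j$ are linearly independent real vectors $y_j,\tilde y_j$. Let $z_j$ be the second phase factor divided by the first. The vector $\xi+z\tilde\xi$ is balanced if and only if $zz_1$ and $zz_2$ are real. As there are only two balanced directions, $z_1$ and $z_2$ are linearly independent over $\R$. The off--diagonal entry of $Q$ equals
$$
\langle\xi,A\tilde\xi\rangle+z_1\eta_1+z_2\eta_2\,,\qquad \eta_j:=y_j^TN_j\tilde y_j\,,
$$
so it vanishes for certain real $\eta_1,\eta_2$ independent of $k$ and $\tau$.

Fix these values and write $N_j[y_j]=|y_j|^2h_j$ and $N_j[\tilde y_j]=|\tilde y_j|^2\tilde h_j$. The matrix $N_j$ has the required determinant and trace if and only if
$$
h_j\tilde h_j=\frac{\eta_j^2-k^2d_j^2}{|y_j|^2|\tilde y_j|^2}\,,\qquad
h_j+\tilde h_j=\frac{d_j^2(k^2/\tau_j-\tau_j)+2\eta_j\,y_j\cdot\tilde y_j}{|y_j|^2|\tilde y_j|^2}\,.
$$
For large $k$ the solutions are two numbers $h_j^+>0>-h_j^-$, taken in either order. The larger modulus is $O(k^2/|\tau_j|)$, so $h_j^\pm\ge c|\tau_j|$ with a constant $c>0$. Among the values of $Q$ we thus find
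\begin{align*}
Q_0&=\diag(\alpha+\rho h_1^++h_2^+\,,\ \tilde\alpha-\tilde\rho h_1^--h_2^-)\,,\\
Q_1&=\diag(\alpha+\rho h_1^+-h_2^-\,,\ \tilde\alpha-\tilde\rho h_1^-+h_2^+)\,,\\
Q_2&=\diag(\alpha-\rho h_1^-+h_2^+\,,\ \tilde\alpha+\tilde\rho h_1^+-h_2^-)\,.
\end{align*}
Put $X=h_2^-/h_1^+$ and $Y=h_2^+/h_1^-$. Then $XY\to\chi\rho\tilde\rho$ as $k\to\infty$, uniformly in $\tau$. By (\ref{C2}), $\sqrt{XY}$ stays in a compact subinterval of $(\tilde\rho,\rho)$.

Omit $\alpha,\tilde\alpha$ for a moment. The matrix $Q_0$ is indefinite. If $X\le Y$, then $X\le\sqrt{XY}\le Y$, and $Q_1$ is positive definite. If $Y\le X$, then $Q_2$ is negative definite. In each case the diagonal entries concerned have modulus at least $c'\max|\tau_j|$ with a constant $c'>0$. The signature of $Q$ can therefore be constant only if
\begin{equation}\label{bound}
c'\max|\tau_j|\le|\alpha|+|\tilde\alpha|\,.
\end{equation}
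For $\alpha=\tilde\alpha=0$ no pair with large $k$ is forbidden. Otherwise, (\ref{bound}) and the two tests give (I) and (II). Here $\Omega$ is the set where (\ref{valley}) is positive for both $\xi$ and $\tilde\xi$, and $\Omega^*$ the set where it is nonnegative for both.

It remains to project these sets. Their boundaries lie on the lines $\tau_2=\beta-s\tau_1$ and $\tau_2=\tilde\beta-\tilde s\tau_1$, where
$$
(\beta,s)\in\{(\alpha,\rho),(0,\chi\rho)\}\,,\qquad(\tilde\beta,\tilde s)\in\{(\tilde\alpha,\tilde\rho),(0,\chi\tilde\rho)\}\,.
$$
By (\ref{C2}) we always have $s>\tilde s$. On the line $T=t$, the condition for $\xi$ confines $\tau_1$ to the interval with the two endpoints $(\beta-\pi^2t/2\ell_1)/(s+\theta)$, and similarly for $\tilde\xi$. The difference between an endpoint of the first interval and one of the second increases strictly with $t$. It vanishes at
\begin{equation}\label{four}
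t=\frac2{\pi^2}\,\frac{\tilde\beta(s\ell_1+\ell_2)-\beta(\tilde s\ell_1+\ell_2)}{s-\tilde s}\,.
\end{equation}
Let $t_-$ and $t_+$ be the least and the greatest of these four numbers. The closed intervals meet exactly for $t\in[t_-,t_+]$. The open ones meet exactly for $t\in(t_-,t_+)$, provided neither is empty. Each is empty for at most one $t$, except in the borderline case (ii). We conclude:
\begin{description}
\item{(c1)} The non--borderline couplings in $\mathcal C_2$ satisfy (a2). If $\alpha=\tilde\alpha=0$, then $J=J^*=\emptyset$. Otherwise $J^*=[t_-,t_+]$, and $J$ is $(t_-,t_+)$ with at most two points removed.
\end{description}

\section{Rank--three lattice spectra}

Let $W^\perp$ be balanced and $b_1b_2\ne0$. Then
$$
G=A-\diag(\tau_1,\ \tau_2,\ b_1^2\tau_1+b_2^2\tau_2)\,,
$$
$$
L_1=(s_1,0,-b_1c_1)\,,\quad L_2=(0,s_2,-b_2c_2)\,,\quad L_1\times L_2=(b_1c_1s_2,\ b_2s_1c_2,\ s_1s_2)\,.
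$$
The last vector is real, its directions are dense in the projective plane, and it vanishes only for $s_1=s_2=0$. At those points $\Delta_1=\sigma R$, where
$$
\sigma:=b_2^2\tau_1+b_1^2\tau_2\,,\qquad R:=G_{11}G_{22}-\lambda^2-\mu^2.
$$
Denote by $\re G$ the entrywise real part. By (t1), the set
\begin{equation}\label{O3}
\Omega=\{\re G>0,\ \sigma R>0\}\cup\{\re G<0,\ \sigma R<0\}
\end{equation}
has property (I). By (t2), the finite limit points along forbidden pairs lie in the set $\Omega^*$ defined by the nonstrict inequalities.

Everything now depends on whether $\tau$ can go to infinity. We put $\nu=\nu_1/b_2$ and use the variables
$$
t=-\tau_2\,,\qquad X=t\,G_{11}\,.
$$
Suppose first that (\ref{C3}) is strictly reversed, say $|\nu|<|\mu|$. Fix $X$ with $\lambda^2+\nu^2<X<\lambda^2+\mu^2$ and let $t\to+\infty$. The lower right $2\times2$ block of $\re G$ is $t\diag(1,b_2^2)+O(1)$, and its Schur complement is $(X-\lambda^2-\nu^2)/t+O(t^{-2})$. Hence $\re G>0$, while $\sigma$ and $R$ are negative. This is an escaping curve, and the proof of (a1) is complete.

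Now assume (\ref{C3}), and suppose that $\tau$ is unbounded along a sequence of forbidden pairs. On the plane $v=0$, the form $Q$ is a fixed matrix plus $\diag(p_1,p_2)$, where $p_j$ can take the values $-\tau_j$ and $k^2/\tau_j$. If both $|\tau_j|$ are large, $Q$ has two positive eigenvalues for one $\varphi$ and two negative ones for another, which is impossible for a constant signature in dimension three.

We may exchange the axes, and we may reverse the signs of $A$ and $\tau$, which reverses that of $Q$. Passing to a subsequence, we thus assume that $\tau_1$ is bounded and $t\to+\infty$. Put $\kappa=t^2/(k^2+t^2)\in(0,\frac12]$. Then
$$
\epsilon_2=-\kappa/t\,,\qquad\epsilon_1=O(\kappa t^{-2})\,,\qquad X=O(t)\,.
$$
The entries of the adjugate satisfy
$$
(\adj G)_{11}=b_2^2t^2+O(t)\,,\qquad \re(\adj G)_{13}=-\nu_1t+O(1)\,,
$$
$$
(\adj G)_{33}=X-\lambda^2-\mu^2+O(|X|/t)\,,
$$
while $L_2(\adj G)L_2^*$ and $t^{-1}\det G$ are $O(1+|X|)$. For $s_1=s_2=1$, formula (\ref{det}) gives $\Delta=(1-\kappa)b_2^2t+O(1)>0$. We shall find a quasimomentum at which $\Delta$ is negative.

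Take $s_1=b_1\zeta/(b_2t)$ with $\zeta$ bounded and $c_1>0$, and put $P=s_2^2-\kappa$, $Y=s_2c_2$. Substitution into (\ref{det}) gives
\begin{equation}\label{exp}
\frac{t\Delta}{b_1^2}=XP+(1-\kappa)\zeta^2+2\zeta(\lambda Y+\nu P)+\kappa(\lambda^2+\mu^2)+O\!\left(\frac{\zeta^2+\kappa(1+|X|)}t\right).
\end{equation}
As $\varphi_2$ varies, $(P,Y)$ runs through the circle
\begin{equation}\label{circle}
P^2+Y^2=(1-2\kappa)P+\kappa(1-\kappa)\,.
\end{equation}
Intersect it with the line $\nu Y=\lambda P$. With $C=1+\lambda^2/\nu^2$, the two intersection points solve $CP^2=(1-2\kappa)P+\kappa(1-\kappa)$, so
$$
\frac1{2C}\le P_+\le1\,,\qquad\frac\kappa{2C}\le-P_-\le\kappa\,.
$$
At these points choose $\zeta=-(\lambda Y+\nu P)/(1-\kappa)$. Both $\zeta$ and $\kappa$ are then $O(|P_\pm|)$. On the line we have $(\lambda Y+\nu P)^2=(\lambda^2+\nu^2)(P^2+Y^2)$, and (\ref{exp}) with (\ref{circle}) becomes
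$$
\frac{t\Delta}{b_1^2|P_\pm|}=\pm\hat X-\frac{\kappa}{|P_\pm|}\,(\nu^2-\mu^2)+O\!\left(\frac{1+|\hat X|}t\right),\qquad \hat X:=X-(\lambda^2+\nu^2)\frac{1-2\kappa}{1-\kappa}\,.
$$
By (\ref{C3}), $h:=\nu^2-\mu^2$ is positive. The smaller of the two main terms is at most
$$
\min(\hat X,\,-\hat X-h)=-\tfrac12h-\left|\hat X+\tfrac12h\right|,
$$
which outweighs the error for large $t$. Thus $\Delta$ changes sign, a contradiction. This proves (II). Properties (I) and (II) together show that $\Omega$ is bounded.

Finally we check that $\Omega^*\setminus\overline\Omega$ is finite. Since $\nu_1\nu_2\ne0$, semidefiniteness forces $G_{11},G_{22},G_{33}\ne0$ on $\Omega^*$. In particular, $\sigma$ and $R$ have nonzero gradients there. A point of $\Omega^*$ at which at most one of $\sigma$, $R$, $\det\re G$ vanishes belongs to $\overline\Omega$. Indeed, if it is $\sigma$ or $R$ we move along its gradient, in the appropriate sense. If it is the determinant, we decrease or increase both $\tau_j$.

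Two of these functions vanish together only at finitely many points of $\Omega^*$. On the line $\sigma=0$, the function $R$ is a polynomial of degree two, and $\det\re G$ differs from $G_{11}G_{22}G_{33}$ by an affine function. The determinant is thus a nonzero polynomial there unless $G_{33}\equiv0$, in which case the line misses $\Omega^*$. The curve $R=0$ can meet $\Omega^*$ only if it is a nondegenerate hyperbola. On it
$$
\det\re G=\mu^2G_{33}-\nu_1^2G_{22}-\nu_2^2G_{11}+2\lambda\nu_1\nu_2\,.
$$
This affine function of $\tau$ is nonconstant by (\ref{C3}), so it has at most two zeros on the hyperbola.

The set $T(\Omega)$ is open and semialgebraic, hence a finite union of intervals. We arrive at the claim which completes the proof of (a2):
\begin{description}
\item{(d1)} Every coupling in $\mathcal C_3$ satisfies (a2), with $J$ and $J^*$ obtained by (\ref{T}) from the set (\ref{O3}) and its nonstrict version.
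\end{description}

\section{Critical coupling constants}

Take a coupling covered by (a2) and replace $A$ by $gA$ with real $g\ne0$. The conditions defining $\Omega$ and $\Omega^*$ are invariant under a common scaling of $A$ and $\tau$, so the window becomes $gJ$.

Let $\theta$ be a quadratic irrational with the conjugate $\bar\theta$. Consider the primitive integral form
$$
f(m,n)=a(n-m\theta)(n-m\bar\theta)\,,\qquad a(\bar\theta-\theta)=\sqrt D>0\,.
$$
Then $m(m\theta-n)=f(m,n)/\big(a(\bar\theta-n/m)\big)$. If the left side is bounded, $f$ takes finitely many values. Conversely, by Pell's equation each nonzero value $N$ of $f$ is taken on infinitely many pairs with $m\to\infty$ and $n/m\to\theta$. We call the corresponding energies $(\pi m/\ell_1)^2$ the {\em $N$--th series}. This gives the known formula$^9$
$$
\Lambda(\theta)=\{N/\sqrt D:\ N\ne0\ \text{is a value of}\ f\}\,.
$$
Applying (\ref{arith}) and (\ref{k}) to each series separately, we obtain the quantization rule.
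\begin{description}
\item{(e1)} If $N/\sqrt D\in gJ$, all but finitely many members of the $N$--th series have a gap within a bounded distance. If $N/\sqrt D\notin gJ^*$, only finitely many of them have a gap within any given distance. All but finitely many gaps lie within a bounded distance of the series with $N/\sqrt D\in gJ^*$.
\item{(e2)} A series can therefore open or close only at the values
\begin{equation}\label{quant}
g=\frac N{t\sqrt D}\,,\qquad0\ne t\in J^*\setminus J\,.
\end{equation}
They are multiples of finitely many basic values by the integers which $f$ represents.
\end{description}

The $\delta$ coupling is of type L with $a_j=2$ and $\gamma_j=\infty$. For $\alpha=1$, the set $\Omega$ is the triangle $\tau_j>0$, $2\tau_1+2\tau_2<1$, so $J=(-\ell_2/\pi^2,\ \ell_1/\pi^2)$. For the golden mean we have $f=m^2+mn-n^2$ and $D=5$. Then (\ref{quant}) gives the values $\pi^2|N|/(\sqrt5\,\ell_j)$ with $|N|=1,4,5,9,11,\dots$, which is the rule of Ref.~3. For general $\theta$, the same window gives the threshold of Ref.~4.

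\section{Lattices with finitely many gaps}

The $\delta$ window contains the origin. This is why rational and well approximable ratios give infinitely many gaps for that coupling. A general window may avoid the origin, or be empty.

To see that the number of gaps is nonzero we use negative energies. At the energy $-\varkappa^2$, the matrices $N_j$ have the eigenvalues $\varkappa\tanh(\varkappa\ell_j/2)$ and $\varkappa\coth(\varkappa\ell_j/2)$. Suppose that $A$ has negative eigenvalues, and let $-\omega$ be the one closest to zero. If $\ell_1,\ell_2>2/\omega$, then $0<N_j<\omega$ for small $\varkappa$. The form $Q$ is then nondegenerate for all $\varphi$ and has a negative direction. Thus $-\varkappa^2$ is outside the spectrum but above its bottom, and lies in a gap.

The simplest empty window belongs to the coupling
\begin{equation}\label{cross}
v_1=v_2=0\,,\qquad u_1'=\omega u_2\,,\qquad u_2'=\omega u_1\,,
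\end{equation}
where the wavefunction is continuous along each line, and the jump of its derivative is proportional to the value on the other line. On $K_1\times K_2$ the function $F_1F_2$ takes the value zero, and at two opposite corners it takes positive values whose product is $k^4$. It therefore takes the value $\omega^2$ whenever $k\ge\omega$. Since $A$ has the eigenvalues $\pm\omega$, we get:
\begin{description}
\item{(f1)} For the coupling (\ref{cross}) the spectrum contains $[\omega^2,\infty)$ for all $\ell_1,\ell_2$. The number of gaps is finite and nonzero whenever $\ell_1,\ell_2>2/\omega$, whatever their ratio.
\end{description}

In $\mathcal C_3$ this behavior is stable. Take $b_1=b_2$ and let $A_{13}=A_{23}=A_{31}=A_{32}=1$ be the only nonzero entries. If $\pm G\ge0$, then $\pm\tau_j<0$, so $\pm\sigma R<0$. Hence $\Omega^*=\emptyset$. The proof of (II) in Section~6 applies unchanged when the coupling varies along the sequence and converges within $\mathcal C_3$. It follows that no pair with large $k$ is forbidden for any nearby coupling. As $A$ has a negative eigenvalue, we get:
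\begin{description}
\item{(f2)} For a nonempty open subset of the thirteen--parameter class $\mathcal C_3$, the spectrum contains a halfline independent of $\ell_1,\ell_2$. Each of these couplings gives the Bethe--Sommerfeld property for all sufficiently long sides.
\end{description}

Finally, take $b_1=b_2$ and
\begin{equation}\label{ex}
A=\begin{pmatrix}2&0&1/3\\0&-1&1/3\\1/3&1/3&1\end{pmatrix}.
\end{equation}
The point $\tau=(5/3,-4/3)$ belongs to (\ref{O3}), so $J\ne\emptyset$. If $G\le0$, then $\tau_1>2$ and $\tau_2>-1$. This gives $\sigma R>0$, and the point is not in $\Omega^*$. If $G\ge0$, then $\tau_1<2$, $\tau_2<-1$ and $R>0$, so a point of $\Omega^*$ obeys $\tau_1+\tau_2\ge0$. Consequently $\Omega^*\subset(1,2)\times(-2,-1)$ and
$$
J^*\subset(-2t_0,-t_0)\,,\qquad t_0:=2(\ell_1+\ell_2)/\pi^2.
$$
For the golden mean put $g_0=1/(\sqrt5\,t_0)$. The series $N=-1$ is open for some $g_1\in(g_0/2,g_0)$, and $N=-4$ is open for $4g_1$. For $g\in[g_0,2g_0]$ we have $\sqrt5\,gJ^*\subset(-4,-1)$. The form $f$ does not take the values $-2$ and $-3$, as one sees by reducing $4f=5m^2-(2n-m)^2$ modulo five. Thus:
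\begin{description}
\item{(f3)} Every nonzero multiple $gA$ of (\ref{ex}) gives finitely many gaps for all rational $\theta$, and infinitely many for almost all $\theta$. In the golden--mean lattice the number of gaps is infinite at $g=g_1$, finite for $g\in[g_0,2g_0]$, and infinite again at $g=4g_1$.
\end{description}

\section{Conclusions}

Outside the borderline cases, a rectangular lattice with incommensurate sides can have finitely many gaps only if its coupling lies in one of three explicit classes. The coupling then supplies a window, the ratio supplies the set $\Lambda(\theta)$, and the infinite gap series come from their intersection. The golden--mean quantization is one instance of this mechanism. Two familiar features of the $\delta$ lattice do not extend: finiteness of the gap number need not require a badly approximable ratio, and a series which has opened need not stay open.

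Two questions are left undecided. The first concerns the borderline couplings of Section~2. The second concerns the critical situation in which $\Lambda(\theta)$ meets $J^*$ only in the finite set $J^*\setminus J$. There the answer depends on how $m(m\theta-n)$ approaches its limit, as is already seen for the $\delta$ coupling.$^4$

\vspace{5mm}
{\small
\begin{description}
\item{$^1$} L.~Parnovski, Ann. Henri Poincar\'e {\bf 9}, 457 (2008).
\item{$^2$} P.~Exner, Phys. Rev. Lett. {\bf 74}, 3503 (1995); J. Phys. A {\bf 29}, 87 (1996).
\item{$^3$} P.~Exner, R.~Gawlista, Phys. Rev. B {\bf 53}, 7275 (1996); arXiv:cond-mat/9509027.
\item{$^4$} P.~Exner, O.~Turek, J. Phys. A {\bf 50}, 455201 (2017); arXiv:1705.07306. See also arXiv:1705.04363.
\item{$^5$} O.~Turek, {\em Gaps in the spectrum of a cuboidal periodic lattice graph}, arXiv:1801.02572.
\item{$^6$} J.~Han\v cl, O.~Turek, {\em One--sided Diophantine approximations}, arXiv:1809.01013.
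\item{$^7$} P.~Exner, O.~Turek, J. Phys. A {\bf 43}, 474024 (2010); arXiv:1006.1446. The balance condition for rank one appears there, for the square lattice.
\item{$^8$} G.~Berkolaiko, P.~Kuchment, {\em Introduction to Quantum Graphs}, AMS, Providence 2013; Thm.~1.4.4 and Chap.~4.
\item{$^9$} For the set $\Lambda(\theta)$ see K.~Dhanda, A.~Haynes, {\em Accumulation points of normalized approximations}, arXiv:2310.00173. For the multiplication argument see also D.~Kleinbock, B.~Weiss, {\em Values of binary quadratic forms at integer points and Schmidt games}, arXiv:1311.1560.
\item{$^{10}$} F.~Barra, P.~Gaspard, J. Stat. Phys. {\bf 101}, 283 (2000); R.~Band, G.~Berkolaiko, Phys. Rev. Lett. {\bf 111}, 130404 (2013).
\end{description}}

\end{document}
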